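\documentclass[aps,prl,twocolumn,a4paper]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Disorder-generated $k^2$ damping and the onset of fingering in a
random Hele-Shaw cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interface equation for two-phase flow in a Hele-Shaw cell with random gap
is extended to include the mean effect of all multiplicative noise terms,
those of the bulk among them, at second order in the disorder. They add a term
$\nu k^2$ to the damping rate $c_e|k|+\ell^2|k|^3$. The length $\nu$ is
obtained explicitly for any viscosity contrast, wettability, gravity and
isotropic disorder spectrum. It controls the front at the Saffman-Taylor
threshold $c_e=0$. If $\nu>0$ the marginal front has Edwards-Wilkinson
roughness, with an amplitude independent of the disorder strength. If $\nu<0$
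a classically stable front becomes unstable at a finite wavelength. When
capillary noise dominates, the latter occurs for every isotropic spectrum if
the invading fluid is the less viscous one.
\end{abstract}

\maketitle

The roughening of a front between two fluids in a disordered medium is
governed by nonlocal dynamics, since the fluids are
conserved~\cite{Ganesan,Dube,Alava}. Hele-Shaw cells with a random gap allow
this problem to be studied with controlled disorder~\cite{HM,Soriano}. For
such cells Paun\'e and Casademunt~\cite{PC} derived an interface equation in
which every noise term is fixed by the gap fluctuations. Their equation is of
first order in the disorder. Products of the noise with the interface
displacement were dropped, and those arising in the bulk were regarded as not
explicitly obtainable. The damping rate was thus that of the clean
cell~\cite{ST,Chuoke}, with one term in $|k|$ and one in $|k|^3$. Later
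interface equations are also linearized in the disorder~\cite{Laurila}, and a
recent spectral method keeps the disorder only in the capillary
pressure~\cite{Chubynsky}. Perturbation theory has given the mean position and
variance of fronts in random media~\cite{Tartakovsky,Noetinger} and, without
surface tension, the correlations of the growth
velocity~\cite{Bettelheim}. Heterogeneity is also known to affect fingering in
diffuse fronts, both miscible~\cite{DeWit} and immiscible~\cite{Chang}. To our
knowledge, its effect on the dispersion relation of the sharp front of
Ref.~\cite{PC} has not been calculated.

Here we show that the omitted terms generate a contribution in $k^2$, and we
compute its coefficient. It overrides surface tension at long wavelengths, so
it cannot be neglected when the $|k|$ term is small, however weak the
disorder. The calculation is a two-scale perturbation expansion. It uses the
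surface excess description of interfaces~\cite{Bedeaux} and the idea, familiar
in crystal growth, of reading a $k^2$ coefficient from the current along a
tilted surface~\cite{Krug}.

We take the model of Ref.~\cite{PC} and add gravity. Fluid 1 occupies
$y<h(x,t)$ and is injected with mean velocity $V$. The gap is $b_0\phi$, where
$\phi=1+\eta$, $\langle\eta\rangle=0$ and
$\langle\eta({\bf x})\eta({\bf 0})\rangle=\int d^2K\,S(K)e^{i{\bf K}\cdot{\bf x}}$,
with ${\bf K}=(p,q)$. The spectrum is isotropic, smooth and rapidly decaying.
Three of its moments will appear,
\begin{equation}
\{\epsilon^2,\ \epsilon^2a,\ \epsilon^2\bar K\}
=\int d^2K\,S\,\{1,\ K^{-1},\ K\},
\end{equation}
where $a$ is the integral correlation length. We measure time by the distance
$Vt$ and pressure in units of $12(\mu_1+\mu_2)V/b_0^2$. The flux
${\bf u}=\phi{\bf v}/V$ and the pressures $P_i$, with their hydrostatic parts
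removed, satisfy
\begin{equation}
\label{eq:darcy}
{\bf u}=-\frac{\phi^3}{m_i}\nabla P_i,\qquad \nabla\cdot{\bf u}=0,
\end{equation}
where $m_{1,2}=(1\pm c)/2$ and $c=(\mu_1-\mu_2)/(\mu_1+\mu_2)$. On the
interface,
\begin{subequations}
\begin{align}
\label{eq:kin}
\phi\,\partial_th&=u_y-u_x\partial_xh,\\
\label{eq:YL}
P_2-P_1&=\ell^2\kappa+\ell_2/\phi-By .
\end{align}
\end{subequations}
Here $\kappa$ is the curvature in the cell plane,
$\ell=b_0\mathrm{Ca}^{-1/2}$, $\ell_2=2b_0\cos\theta/\mathrm{Ca}$ and
$\mathrm{Ca}=12(\mu_1+\mu_2)V/\sigma$. The length $\ell_2$ is positive in
imbibition and negative in drainage. For gravity $g$ along $-y$,
$B=(\rho_1-\rho_2)gb_0^2/[12(\mu_1+\mu_2)V]$. We define
\begin{equation}
c_e=c+TB,
\end{equation}
where $T=1+O(\epsilon^2)$ is the effective single-phase conductivity of the
cell. The classical stability criterion~\cite{ST,Chuoke} is $c_e\ge0$, which
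we assume. Without gravity $c_e=c$.

Our central result is that long-wavelength modes $k\neq0$ obey
\begin{subequations}
\label{eq:main}
\begin{align}
\label{eq:lang}
\partial_t\hat h(k)&=-\Gamma(k)\,\hat h(k)+\hat f(k,t),\\
\label{eq:Gamma}
\Gamma(k)&=c_e|k|+\nu k^2+\ell^2|k|^3,\\
\label{eq:nu}
\nu&=c_e\,\Pi'(1)-J'(0).
\end{align}
\end{subequations}
The function $J(\tau)$ is a current along a planar front of slope $\tau$ and
normal speed $W=1$. The function $\Pi(W)$ is an excess pressure jump across a
planar front of speed $W$ and slope $\tau=0$. To order $\epsilon^2$ they are
\begin{widetext}
\begin{align}
\label{eq:J}
J&=\int d^2K\,S\left\{\left(2G-\frac{6p\,\omega_+}{K^2}\right)\re\chi
+\sgn(p)\left[\left(\frac{6q\,\omega_-}{K^2}-2c\right)\im\chi
-\omega_-|\chi|^2
+\frac{3q}{K^2}\left(2c-\frac{3q\,\omega_-}{K^2}\right)\right]\right\},\\
\label{eq:Pi}
\Pi&=\mathrm{const}+\int d^2K\,S\left\{\left(B+\frac{3cWp^2}{K^2}\right)\re\chi
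-q\left(\ell_2+\frac{3W|p|}{K^2}\right)\im\chi
+\frac{3W|p|}{K^2}\left(\frac{3q^2}{K^2}-2\right)\right\},\\
\label{eq:chi}
\chi&=\frac{2W-\ell_2|p|-3(q\,\omega_++i|p|\,\omega_-)/K^2}{\gamma+i\omega_+},
\qquad \gamma=(cW+B)|p|+\ell^2|p|^3 ,
\end{align}
\end{widetext}
with
\begin{equation}
\label{eq:omega}
\begin{gathered}
G=(1-cc_e)\tau,\qquad \omega_+=qW+pG,\\
\omega_-=cqW+(c-c_e)\tau p .
\end{gathered}
\end{equation}
To this order $B=c_e-c$ in the integrands. The noise is needed only to first
order,
\begin{align}
\label{eq:noise}
\hat f={}&-(1+\ell_2|k|)\,\hat\eta(k,t)\nonumber\\
&+3|k|\int dz\,m(z)\,e^{-|k||z|}\,\hat\eta(k,t+z),
\end{align}
where $\hat\eta(k,y)$ is the transform in $x$, and $m(z)$ equals $m_1$ for
$z<0$ and $m_2$ for $z>0$.

Equation~(\ref{eq:noise}) is the noise of Ref.~\cite{PC}, with $\xi=2\eta$ and
the nonlocal part normalized as in Eq.~(10) of the preprint. The new element
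is $\nu$, which resembles the Markstein length of a flame~\cite{Daou}. The
expansion is for $\epsilon\to0$ at fixed $a$, $\ell$ and $\ell_2$. In practice
it needs at least $\epsilon\,(\ell+a+|\ell_2|)\ll\ell$, so that slopes are
small and the front is far from pinning.

We now derive these results, starting with the averaged flow on the scale
$1/|k|$. Away from the front it obeys Darcy's law with conductivity $T$. We
locate the mean front so that it encloses the same mean volume of fluid 1 as
the actual front. It then carries no excess volume, whose stretching would
otherwise contribute at order $k^2$. It does carry tangential currents $J_1$
and $J_2$, defined as the mean flux of each fluid along the front minus that
of the outer flow extrapolated to it. The extrapolated mean pressures
$\bar P_i$ have an excess jump $\Pi$. To linear order in the deformation, the
two volume balances and the pressure condition are
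\begin{subequations}
\label{eq:jump}
\begin{align}
W&=\bar u_{1n}-\partial_xJ_1=\bar u_{2n}+\partial_xJ_2,\\
\bar P_2-\bar P_1&=\ell^2\kappa-By+\Pi .
\end{align}
\end{subequations}
The excess quantities will enter $\Gamma$ with one extra power of $k$. Their
dependence on curvature and acceleration thus matters only at order $|k|^3$,
and they can be evaluated for a steady planar front. By reflection symmetry
the $J_i$ are odd and $\Pi$ is even in the tangential outer fluxes. At linear
order the $J_i$ therefore depend only on these fluxes, and $\Pi$ only on $W$.

Let the mean front be $y=t+H$ with $H\propto e^{ikx-\Gamma t}$, and let
$z=y-t$. The outer flux is ${\bf e}_y+\nabla F_i$ with
$F_{1,2}=\pm A_{1,2}e^{\pm|k|z}/|k|$, and $\bar P_i=-m_i(y+F_i)/T$ up to
functions of time. Equations~(\ref{eq:jump}) become
\begin{subequations}
\label{eq:outer}
\begin{gather}
\label{eq:outa}
-\Gamma H=A_1-ikJ_1=A_2+ikJ_2,\\
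\label{eq:outb}
\textstyle\sum_i m_iA_i=-|k|\left(c_e+T\ell^2k^2+T\Pi'\Gamma\right)H .
\end{gather}
\end{subequations}
To lowest order $A_1=A_2=-c_e|k|H$. In terms of the local slope $\tau=ikH$,
the outer fluxes tangent to the front are then
\begin{equation}
\label{eq:U}
U_{1,2}=\tau\pm i\sgn(k)A_{1,2}=(1\mp c_e)\tau .
\end{equation}
We average the two forms of Eq.~(\ref{eq:outa}) with weights $m_1$ and $m_2$,
and put $J=m_1J_1-m_2J_2=J'\tau$. With Eq.~(\ref{eq:outb}) this gives
\begin{equation}
\Gamma=|k|\left(c_e+T\ell^2k^2+T\Pi'\Gamma\right)-J'k^2 .
\end{equation}
Both $\Pi'$ and $J'$ are $O(\epsilon^2)$, and Eqs.~(\ref{eq:Gamma}) and
(\ref{eq:nu}) follow.

It remains to solve the planar problem. We rotate the axes so that $x$ runs
along the mean front. This leaves $S$ unchanged, and also the normal component
of gravity to first order in $\tau$. Let $z=y-Wt$ and $\zeta=h-Wt$. The outer
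fluxes are ${\bf U}_i=(U_i,W)$. We write $\omega_i={\bf K}\cdot{\bf U}_i$,
$\omega_\pm=m_1\omega_1\pm m_2\omega_2$ and $G=m_1U_1+m_2U_2$, which by
Eq.~(\ref{eq:U}) agrees with Eq.~(\ref{eq:omega}). Consider one Fourier
component $\eta=\eta_0e^{iqz}$, with $\eta_0=e^{i(px+qWt)}$. To first order,
Eq.~(\ref{eq:darcy}) is solved by
\begin{subequations}
\label{eq:first}
\begin{align}
-P_i/m_i&={\bf U}_i\cdot{\bf x}+3i\omega_i\eta/K^2+f_i,\\
\delta{\bf u}_i&=3\eta\left({\bf U}_i-{\bf K}\omega_i/K^2\right)+\nabla f_i,\\
f_{1,2}&=\pm j_{1,2}\,\eta_0\,e^{\pm|p|z}/|p| .
\end{align}
\end{subequations}
With $\zeta=\chi\eta_0$ and $j_\pm=m_1j_1\pm m_2j_2$, the conditions
(\ref{eq:kin}) and (\ref{eq:YL}) read
\begin{subequations}
\begin{gather}
\label{eq:j}
j_i=i\omega_i\chi-2W+3q\omega_i/K^2,\\
cW\chi+\frac{3i\omega_-}{K^2}+\frac{j_+}{|p|}=-(\ell^2p^2+B)\chi-\ell_2 .
\end{gather}
\end{subequations}
Eliminating $j_+$ gives Eq.~(\ref{eq:chi}). At $\tau=0$, $W=1$ and $p=k$, its
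numerator is the transfer function of the noise (\ref{eq:noise}).

No second-order field has to be computed, because only averages are needed.
The mean product of two first-order quantities, with amplitudes $X_1$ and
$X_2$, is $\int d^2K\,S\re(X_1^*X_2)$. The mean volume of fluid 1 beyond $z=0$
is $\langle\zeta\rangle+\langle\eta\zeta\rangle$, so our choice of mean front
implies
\begin{equation}
\label{eq:vol}
\langle\zeta\rangle=-\langle\eta\zeta\rangle .
\end{equation}

The excess current of each fluid has two parts. The strip between $z=0$ and
$z=\zeta$ contributes
$\pm(U_i\langle\zeta\rangle+\langle\zeta\,\delta u_{ix}\rangle)$. In the
half-plane occupied by the fluid, the mean tangential pressure gradient is
independent of $z$, since the mean gradient is curl-free. The only part of
$\langle u_x\rangle$ that differs from its bulk value is then
$3\langle\eta\,\partial_xf_i\rangle$. With Eq.~(\ref{eq:vol}),
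\begin{equation}
\label{eq:Ji}
J_i=\pm\langle\zeta(\delta u_{ix}-U_i\eta)\rangle
+3\int_i dz\,\langle\eta\,\partial_xf_i\rangle .
\end{equation}
The upper sign refers to fluid 1, and $\int_i$ is over the corresponding
half-line. The last term is the mean effect of the multiplicative bulk noise.
We insert Eqs.~(\ref{eq:first}) and use
$\int_i dz\,e^{\pm|p|z-iqz}=(|p|\pm iq)/K^2$, to find
\begin{align}
J=\int d^2K\,S\re\Big\{&\chi^*\Big[2G-\frac{3p\,\omega_+}{K^2}
+i\sgn(p)\,j_-\Big]\nonumber\\
&+3i\sgn(p)\,\frac{|p|j_++iqj_-}{K^2}\Big\}.
\end{align}
Substitution of Eq.~(\ref{eq:j}) yields Eq.~(\ref{eq:J}).

For the pressure jump we set $\tau=0$ and $\Psi_i=-P_i/m_i$. Since
$\langle u_y\rangle=W$ at every $z$, the gradient
$\partial_z\langle\Psi_i\rangle$ equals its bulk value minus
$3\langle\eta\,\partial_zf_i\rangle$. At $z=0$, therefore,
$\langle\Psi_i\rangle$ exceeds its extrapolated value by $\mp3I_i$, where
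$I_i=\int_i dz\langle\eta\,\partial_zf_i\rangle$. By Eq.~(\ref{eq:kin}), the
first-order part of $\partial_z\Psi_i$ at the front is
$\partial_t\zeta-2W\eta$ in both fluids. We expand Eq.~(\ref{eq:YL}) about
$z=0$ and average, using
$\langle\kappa\rangle=\langle\zeta\partial_t\zeta\rangle=0$:
\begin{align}
\Pi-3\textstyle\sum_i m_iI_i+cW\langle\zeta\rangle-2cW\langle\eta\zeta\rangle
\qquad\nonumber\\
=\mathrm{const}-\ell_2\langle\zeta\,\partial_y\eta\rangle
-B\langle\zeta\rangle .
\end{align}
Here $j_1=j_2$, so
$\sum_im_iI_i=\int d^2K\,S\re[(|p|+icq)j_1]/K^2$. Equations~(\ref{eq:vol}) and
(\ref{eq:j}) then give Eq.~(\ref{eq:Pi}).

The separation of scales fails for disorder modes in the strip
$|p|\lesssim|k|$, whose contribution we estimate by power counting. For
$|q|\gg|k|$ they form layers that the front crosses rapidly. Their only effect
of order $|k|$ is on the bulk conductivity, which is contained in $T$. The
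rest is $O(k^2/|q|)$ per unit spectral weight. For $|q|\lesssim|k|$ the
disorder is white, and dimensional analysis gives a contribution
$S(0)|k|^3$. This could be enhanced only through the large variance
$\int dq\,|\chi|^2\propto1/\gamma$. However, that variance couples to the mean
front through the nonlinearities of the clean problem, each of which carries a
factor of order $\gamma$. The error in Eq.~(\ref{eq:Gamma}) at this order is
thus $O(\epsilon^2|k|^3\ln|k|)$.

The formulas can be tested in two independent ways. First, for $c=1$ and
$\sigma=B=0$ the problem has exact conservation laws~\cite{Richardson,KMP}.
The integral of $\phi\Psi$ over fluid 1 is constant for any solution of
$\nabla\cdot(\phi^3\nabla\Psi)=0$ that decays behind the front. At long
wavelengths these solutions behave as $e^{-ikx+|k|y}$, with no $k^2$ term in
the exponent, so $\nu$ must vanish. Indeed, $\tau$ drops out of
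Eq.~(\ref{eq:omega}), so $J'=0$. The integrand of Eq.~(\ref{eq:Pi}) is
proportional to $\re[(|p|+iq)\chi]+3q^2/K^2-2$, which is identically zero by
Eq.~(\ref{eq:chi}). Second, let $c_e=0$ and keep only the capillary noise. The
quadratic mode coupling of the clean cell~\cite{Alvarez,PC} adds
$-c\,\partial_x(\zeta\,\partial_x\Delta)$ to $\partial_t\zeta$, where $\Delta$
is the fluctuating capillary pressure. To first order
$\Delta=\partial_t\zeta/|p|$. The mean current is thus
$-c\int d^2K\,S\sgn(p)\,\omega_+|\chi|^2$, which is the corresponding term of
Eq.~(\ref{eq:J}).

We now evaluate $\nu$. For a viscous liquid displacing air in a horizontal
cell ($c=1$, $B=0$), $J'=0$ again. If $\ell\ll a$, the only term of $\Pi$ that
depends on $W$ is $-(\ell_2^2/W)\int d^2K\,S\,|p|q^2/K^2$. Hence
\begin{equation}
\nu=\frac{2}{3\pi}\,\epsilon^2\ell_2^2\bar K ,
\end{equation}
a stabilizing correction to the viscous damping.

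The new term matters most near the marginal line $c_e=0$. This line is reached
by matching the viscosities or, for any $c$, by balancing viscosity against
gravity. The coefficient $\nu$ is continuous there, because a small $c_e$
alters $\gamma$ appreciably only for $|p|\lesssim c_e^{1/2}/\ell$, where the
integrands are bounded once integrated over $q$. On the line, $\nu=-J'(0)$,
with $G=\tau$, $\gamma=\ell^2|p|^3$, $\omega_+=\omega\equiv q+p\tau$ and
$\omega_-=c\omega$. Since $\chi$ is linear in $\ell_2$,
\begin{equation}
\nu=\nu_0+\nu_1\ell_2+\nu_2\ell_2^2 .
\end{equation}

\emph{For every isotropic spectrum and every $\ell>0$, $\nu_2$ has the sign of
$c$.} To see this, note that only the term $\omega_-|\chi|^2$ of
Eq.~(\ref{eq:J}) contributes, so that
\begin{equation}
\nu_2=c\int d^2K\,S\,|p|^3\,\frac{\gamma^2-q^2}{(\gamma^2+q^2)^2}.
\end{equation}
At fixed $K$ put $s=q/|p|$, $r=s(1+s^2)$ and $\lambda=\ell^2K^2$. Then
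\begin{equation}
\nu_2=2c\int_0^\infty\! dK\,K^2S\int_{-\infty}^\infty\! dr\,
w\,\frac{\partial}{\partial r}\frac{r}{\lambda^2+r^2},
\end{equation}
with $w=(1+s^2)^{1/2}/(1+3s^2)$. After integration by parts the inner integral
is $-\int dr\,r\,(dw/dr)/(\lambda^2+r^2)$. It is positive, because
$d\ln w/ds=-s(5+3s^2)/[(1+s^2)(1+3s^2)]$ has the sign of $-r$. For $c\ne0$ and
large $|\ell_2|$, the sign of $\nu$ is thus that of $c$, whichever fluid wets
the plates.

For $\ell\ll a$ all three coefficients have closed forms. Write
$\chi=(n-X-iY)/(\gamma+i\omega)$, with $n=2-\ell_2|p|$, $X=3q\omega/K^2$ and
$Y=3c|p|\omega/K^2$. As $\gamma\to0^+$ we have, with principal values
understood,
\begin{gather}
\re\chi=\pi n\,\delta(\omega)-Y/\omega,\qquad \im\chi=-(n-X)/\omega,
\nonumber\\
\omega|\chi|^2=[(n-X)^2+Y^2]/\omega .
\end{gather}
The square bracket in Eq.~(\ref{eq:J}) reduces to $c[n(2-n)-Y^2]/\omega$, and
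\begin{align}
J'(0)=\int d^2K\,S\Big\{&2\pi n\,\delta(q)-\frac{6c|p|}{K^2}\nonumber\\
&+\frac{9c(2-c^2)|p|^3}{K^4}-\frac{c\,\ell_2\,np^2}{q^2}\Big\},
\end{align}
where the last term is a Hadamard finite part. The first term gives
$\epsilon^2(4a-2\ell_2)$. For the others we need the angular means of
$|\cos\psi|$, $|\cos\psi|^3$, $\cot^2\psi$ and $|\cos\psi|^3/\sin^2\psi$,
which are $2/\pi$, $4/(3\pi)$, $-1$ and $-4/\pi$. The result is
\begin{equation}
\label{eq:closed}
\frac{\nu}{\epsilon^2}=\frac{4c}{\pi}\ell_2^2\bar K+2(1-c)\ell_2
-4a\Big[1+\frac{3c(1-c^2)}{\pi}\Big].
\end{equation}
All three terms are negative when air drains a wetting liquid against gravity
($c=-1$, $\ell_2<0$). For equal viscosities,
\begin{equation}
\label{eq:sym}
\nu=2\epsilon^2(\ell_2-2a),
\end{equation}
which is negative whenever $\cos\theta<\mathrm{Ca}\,a/b_0$. The origin of the
negative sign is clearest at $\ell_2=0$, where $-\nu=4\epsilon^2a$ is the
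longitudinal dispersivity of a passive tracer~\cite{Gelhar}. The disorder
draws out bulges along the flow, obliquely to a tilted front, and surface
tension retracts them along the normal. The net effect is to carry invading
fluid toward the more advanced part of the front.

Two different behaviors follow, according to the sign of $\nu$. If $\nu<0$,
the minimum of $\Gamma/|k|$ is $c_e-\nu^2/(4\ell^2)$. The front is then
linearly unstable for
\begin{equation}
\label{eq:threshold}
c_e<c_*=\frac{\nu^2}{4\ell^2},\qquad\text{with onset at}\quad
k_*=\frac{|\nu|}{2\ell^2}.
\end{equation}
Fingering starts on the classically stable side of the threshold, and at a
nonzero wavenumber. Since $k_*=O(\epsilon^2)$, the onset lies within the range
of the long-wave expansion. The three terms of Eq.~(\ref{eq:Gamma}) are all of
order $\epsilon^6$ there, and the neglected ones are of higher order. The
shift $c_*=O(\epsilon^4)$ is small in this regime, and is measured from the
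threshold defined with the true conductivity $T$. In particular,
viscosity-matched drainage in a horizontal cell with $\ell\ll a$ is unstable
for arbitrarily weak disorder, provided the cell is wider than
$2\pi\ell^2/|\nu|$.

If $\nu>0$ the marginal front is stable. We normalize the structure factor by
$\langle\zeta^2\rangle=\int dk\,\mathcal S(k)$. When $\Gamma\ll|k|\ll1/a$ the
front responds only to $|q|\lesssim\Gamma$, where the numerator of
Eq.~(\ref{eq:chi}) equals $2-\ell_2|k|$. Therefore
\begin{equation}
\label{eq:SF}
\mathcal S(k)\simeq\frac{\pi S(0)\,(2-\ell_2|k|)^2}{\nu k^2+\ell^2|k|^3}
\;\xrightarrow{\,k\to0\,}\;\frac{4\pi S(0)}{\nu k^2}.
\end{equation}
The nonlocal noise is essential here, since the local part alone would give
$-1$ in place of $2$. Beyond the crossover length $\ell^2/\nu$ the exponents
are those of Edwards and Wilkinson~\cite{EW}, $\alpha=1/2$ and $\beta=1/4$.
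Both $S(0)$ and $\nu$ are proportional to $\epsilon^2$. For $S(0)>0$, weaker
disorder thus postpones the crossover but does not reduce the asymptotic
amplitude.

Power counting indicates that nonlinearities do not change these exponents.
Volume conservation forbids a term $(\partial_xh)^2$, and the viscous mode
coupling vanishes with $c_e$. The leading terms left contain two powers of $h$
and three derivatives, such as $|k|$ acting on $(\partial_xh)^2$. Their scaling
dimension is $\alpha-1=-1/2$, so they are irrelevant. The point $c=0$,
associated in Ref.~\cite{PC} with the class of symmetric fluid invasion, thus
has a relevant perturbation that the first-order equation does not contain. At
weak disorder the $|k|^3$ dynamics gives way either to Eq.~(\ref{eq:SF}) or to
the instability (\ref{eq:threshold}).

We stress that these are results of perturbation theory, with remainders
estimated by power counting. They do not cover the strongly pinned regime
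simulated in Ref.~\cite{PC}, and they omit wetting films and contact angle
hysteresis. Since Eqs.~(\ref{eq:closed})--(\ref{eq:SF}) have no adjustable
parameters, they could be tested in a wide cell with smooth gap variations,
either with matched viscosities or tilted and driven near its critical
velocity. The nonlinear saturation of the instability, and the size of $\nu$
close to pinning, remain open.

\end{document}
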